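\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rcx}{r_{\rm cx}}
\newcommand{\qb}{\bar q}
\newcommand{\Bb}{\overline{B}}
\newcommand{\hess}{{\rm Hess}}

\begin{document}

\title{\bf The optimal radius for the Riemannian averaging algorithm, and the failure of tethering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in non-negative curvature the Riemannian averaging algorithm, started at the center of any convex regular geodesic ball containing the support of a mass distribution, never leaves the ball and converges geometrically to the center of mass. The restriction on the radius is the one needed for uniqueness of the center of mass, and cannot be weakened.

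For an arbitrary initial point in the supporting ball we obtain three quarters of this radius. We also show that the full radius is then unattainable: on surfaces of almost constant positive curvature the algorithm can leave the ball and converge to the wrong point. This disproves a conjecture of Afsari, Tron and Vidal, and answers Groisser's question on ``tethering''.
\end{abstract}

\section{Introduction.}

Let $\mu$ be a probability measure with support $Q$ in a complete Riemannian manifold $M$. Write $\log_pq$ for the initial velocity of the minimal geodesic $[0,1]\to M$ from $p$ to $q$, when it is unique, and set
\[
F(p)=\int d(p,q)^2\,d\mu(q),\qquad Y(p)=\int\log_pq\,d\mu(q),\qquad \Psi(p)=\exp_pY(p).
\]
The {\em Riemannian averaging algorithm} is the iteration $p_{n+1}=\Psi(p_n)$. It is gradient descent for $F/2$ with unit step, and is the usual way of computing the center of mass. This article concerns the question of how large $Q$ may be.

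\begin{defn}
Let $\delta\le0<\Delta$. An open ball $B=B_{r_1}(o)$ is {\em admissible} if any two of its points are joined by a unique minimal geodesic of $M$, this geodesic lies in $B$, the sectional curvature satisfies $\delta\le K\le\Delta$ on $B$, and $r_1\Delta^{1/2}\le\pi/2$.
\end{defn}

If the curvature bounds hold on all of $M$, then every ball of radius
\[
\rcx=\tfrac12\min({\rm inj}\,M,\ \pi\Delta^{-1/2})
\]
is admissible. When $Q$ lies in a closed ball $\Bb_D(o)$ with $D<r_1$, the field $Y$ has exactly one zero $\qb$ in $B$, the center of mass (see \cite{karcher,kendall}, or Lemma \ref{basic} below). If $D<\rcx$, it is also the unique minimum of $F$ on $M$ \cite{afsari}.

In variable curvature, the general convergence theorems for the algorithm require considerably smaller balls. Groisser \cite[Corollary 1.4, Theorems 4.8 and 5.3]{groisser} used contracting mappings to prove that $\Psi^n(o)\to\qb$ when $D$ is less than a critical radius depending on $\delta,\Delta,r_1$. For $K\ge0$ this radius is at best about $.1258\pi\Delta^{-1/2}$. Related results are due to Le \cite{le} and, for compact Lie groups, Manton \cite{manton}. The best general bound we know is that of Afsari, Tron and Vidal \cite[\S4]{atv}. For $K\ge 0$ they allow radius $\rcx/3$ and any initial point in the ball, and their argument allows $\rcx/2$ for the initial point $o$. In {\em constant} non-negative curvature they reach $\rcx$. Results on geodesically convex optimization, such as \cite{mrp}, do not cover this range, since $F$ need not be convex there.

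Our main theorem removes the gap.

\begin{theorem}\label{main}
Let $B_{r_1}(o)$ be admissible with $\delta=0$, and let $Q\subset\Bb_D(o)$ with $0<D<r_1$. Then the iterates $p_n=\Psi^n(o)$ all lie in $\Bb_D(o)$ and converge to $\qb$. With $\bar D=D\Delta^{1/2}$,
\begin{equation}\label{rates}
F(p_n)-F(\qb)\le\Big(1-\frac{\cos^2\bar D}{1+\bar D^2}\Big)^nD^2,\qquad
\limsup_{n\to\infty}d(p_n,\qb)^{1/n}\le1-\bar D\cot\bar D .
\end{equation}
\end{theorem}

\begin{cor}\label{diam}
If $0\le K\le\Delta$ on $M$ and ${\rm diam}(Q)<\rcx$, then the algorithm converges to the center of mass from every initial point in $Q$.
\end{cor}

The corollary follows by taking $o\in Q$. The radius in the theorem is optimal. On a circle or round sphere of circumference $4r_1$, put equal masses at distance $D$ on either side of $o$. If $D=r_1$, the minimum of $F$ is not unique. If $D$ is slightly larger, the algorithm stays at $o$ while the minimum is at the antipode. Nor can the constant in the corollary be raised independently of dimension: the vertex set of a regular simplex inscribed in the unit sphere $S^n$ has diameter tending to $\pi/2$ as $n\to\infty$, and by symmetry has no unique center of mass.

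One would like the same theorem for every initial point in the ball. Groisser calls $\Psi$ {\em tethered} to $Q$ if it preserves every strongly convex regular geodesic ball containing $Q$, and raises the possibility that this always happens \cite[\S4]{groisser}. Afsari, Tron and Vidal \cite[\S2]{atv} state a conjecture whose case $K\ge0$ asserts that, for a ball of radius at most $\rcx$ containing $Q$ and $p_0$, the iterates stay in the ball and converge to $\qb$. Both assertions are false.\footnote{We refer to the arXiv version of \cite{atv}. To our recollection, the journal version also claims the conjecture for surfaces of non-negative curvature. Theorem \ref{anystart}(b) contradicts such a claim. It does not affect the theorem for constant curvature.}

\begin{theorem}\label{anystart}
(a) In the setting of Theorem \ref{main}, suppose that $D\le\frac34r_1$. Then for every $p_0\in\Bb_D(o)$ the iterates $\Psi^n(p_0)$ lie in $B_{r_1}(o)$ and converge to $\qb$.

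(b) There are smooth metrics on ${\bf R}P^2$, with curvature arbitrarily close to $1$ and $\rcx=\pi/4$, with the following property. For some $D<\rcx$, some measure supported on a four-point set $Q\subset\Bb_D(o)$, and some $p_0\in Q$, the iterates $\Psi^n(p_0)$, $n\ge1$, are defined and converge, but they and their limit lie outside $\Bb_{\rcx}(o)$.
\end{theorem}

Negative curvature imposes a further restriction, either on the radius or on the step. Put $H(r)=r|\delta|^{1/2}\coth(r|\delta|^{1/2})$, with $H\equiv1$ if $\delta=0$.

\begin{theorem}\label{neg}
Let $B_{r_1}(o)$ be admissible and let $Q\subset\Bb_D(o)$, $D<r_1$.

(a) If $0<t\le1/(2H(r_1))$, the iterates of $o$ under $p\mapsto\exp_p(tY(p))$ lie in $\Bb_D(o)$ and converge to $\qb$.

(b) If $D^2\max(|\delta|,\Delta)<1$, the same holds for $t=1$.

(c) If $M$ is simply connected with $\delta\le K\le0$, then $\Psi^n(o)\to\qb$ whenever $H(D)<2$. In the plane of constant curvature $\delta$ this can fail for each $D$ with $H(D)>2$.
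\end{theorem}

Two constants remain undetermined. Theorem \ref{anystart} shows only that the best fraction of $r_1$ for arbitrary initial points lies in $[\frac34,1)$. Also, we do not know the optimal radius for the unit step when the curvature takes both signs.

In \S2 we collect comparison inequalities. In \S3 we prove that the iterates in Theorem \ref{main} stay in the ball. Since the ball itself is not invariant, we show instead that the depth of $p_n$ in the ball always dominates the remaining excess $F(p_n)-F(\qb)$. In \S4 we derive the rates and Theorem \ref{anystart}(a). The counterexample is in \S5, and negative curvature is treated in \S6. Some one-variable inequalities are left to the appendix.

\section{Averaging Points in an Admissible Ball}

Let $B=B_{r_1}(o)$ be admissible and $Q\subset\Bb_D(o)$, $D<r_1$. We rescale so that $K\le1$ and $r_1\le\pi/2$. We will use the functions
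\[
h(r)=r\cot r,\qquad m(r)=\frac r{\sin r}\qquad(0\le r<\pi),\qquad\qquad\chi(z)=\cos\sqrt z\qquad(0\le z\le\pi^2).
\]
Each of $1-h=\frac{r^2}3+\frac{r^4}{45}+\cdots$, $\ m^2-1=\frac{r^2}3+\cdots$, $\ m-1$ and $\log m$ is a power series in $r^2$ with positive coefficients and no constant term. The function $m-h=r\tan(r/2)$ increases, $m+h=r\cot(r/2)$ decreases, and $m^2-h^2=r^2$. Since $\chi'(r^2)=-1/(2m(r))$, the function $\chi$ is decreasing and convex, so
\begin{equation}\label{tangent}
2m(r)(\cos r-\cos d)\le d^2-r^2\qquad(0\le d\le\pi).
\end{equation}

For $v\in T_xM$ with $|v|<\pi$, write $m_v=m(|v|)$ and $h_v=h(|v|)$, and let $\hat v=(\cos|v|,\,v/m_v)$. This is a unit vector in ${\bf R}\oplus T_xM$, and
\begin{equation}\label{hat}
m_vm_w\ip{\hat v}{\hat w}=h_vh_w+\ip vw .
\end{equation}
Hence $|v-w|^2=(m_v-m_w)^2-(h_v-h_w)^2+2m_vm_w(1-\ip{\hat v}{\hat w})$. The monotonicity of $m\pm h$ then gives
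\begin{equation}\label{chord}
|v-w|^2\le2m_vm_w(1-\ip{\hat v}{\hat w}).
\end{equation}

Minimal geodesics in $B$ are unique and shorter than $\pi$, so $d^2$ is smooth on $B\times B$. Let $d_q=d(q,\cdot)$. The Hessian of $\frac12d_q^2$ has eigenvalue $1$ in the radial direction, and its other eigenvalues lie between $h(d_q)$ and $H(d_q)$ (see \cite{karcher} or \cite[\S7.2]{groisser}). In particular $d_o$ is convex on $B$, so smaller concentric balls are admissible too. The next lemma is the usual hinge comparison.

\begin{lemma}\label{hinge}
Let $x,y,q\in B$, $v=\log_xy$, $w=\log_xq$.

(a) $\cos d(y,q)\le\ip{\hat v}{\hat w}$. Hence $|v-w|^2\le2m_vm_w(1-\cos d(y,q))$.

(b) If $\delta=0$, then $d(y,q)\le|v-w|$. Moreover, every $v'\in T_xM$ with $|v'-\log_xo|<r_1$ belongs to $\log_x(B)$.
\end{lemma}

\begin{proof}
The inequalities follow by integrating $\hess(\cos d_q)\le-\cos d_q$ and $\hess(\frac12d_q^2)\le1$ along the geodesic from $x$ to $y$, and using (\ref{chord}). For the last assertion put $u=\log_xo$. The set of $t\in[0,1]$ with $tv'\in\log_x(B)$ is open and contains $0$. It is also closed, because on it $d(o,\exp_xtv')\le|tv'-u|\le\max(|u|,|v'-u|)<r_1$.
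\end{proof}

\noindent{\bf Notation.} Integrals are with respect to $d\mu(q)$. Given $x\in B$, we write $u=\log_xo$, $a=|u|$, $w=\log_xq$, $r=|w|$. Convexity of $d_o$ gives
\begin{equation}\label{inward}
\ip uw\ge a(a-D)\qquad(q\in Q).
\end{equation}
Since ${\rm grad}\,F=-2Y$, the function $F$ increases radially outside $\Bb_D(o)$. It therefore attains its minimum $F_*$ over $B$ at a point $\qb\in\Bb_D(o)$. The following are functions of $x$, whose argument we omit when it is clear:
\[
\begin{array}{llll}
s=|Y|,& V=F-s^2,& e=F-F_*,& e'=\max(e-s^2,0),\\[1ex]
C=\int h(r),\quad& \lambda=\min(1,1-C),\quad& b=\frac{\pi^2}4-a^2,\quad& X=b+2\ip uY .
\end{array}
\]
Note that $\int|v-w|^2=V+|v-Y|^2$ and $X-s^2=\frac{\pi^2}4-|Y-u|^2$. If $\delta=0$, Lemma \ref{hinge}(b) gives the standard majorization
\begin{equation}\label{upper}
F(y)\le V+|\log_xy-Y|^2\qquad(y\in B).
\end{equation}
By Jensen's inequality,
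\begin{equation}\label{jensen}
\lambda\ge1-h(\sqrt F)\ge F/3\qquad\mbox{if }\lambda<1.
\end{equation}

The next lemma uses only the upper curvature bound. Its method, comparison with a sphere through the functions $\cos d_q$, is familiar from \cite{kendall,afsari}. Variance and Polyak--\L ojasiewicz inequalities of the type (\ref{uniform}) are known, even in CAT$(1)$ spaces \cite{bbs,schotz}. What matters below is that the {\em same} point-dependent number $\lambda$ occurs in (\ref{PL}) and (\ref{depth}).

\begin{lemma}\label{basic}
Let $x,y\in B$, $v=\log_xy$, and $G=\int m(r)\ip{\hat u}{\hat w}$. Then
\begin{gather}
F(y)\ge F+2C(1-\cos|v|)-2\ip vY/m_v,\label{lower}\\
e-s^2\le\lambda e,\qquad\mbox{and}\qquad e-s^2\le e(\lambda-e/4)\ \mbox{ if }\lambda<1,\label{PL}\\
\ip uY=m(a)G-h(a)C,\qquad G\ge\cos D\int m(r),\qquad X>\lambda b,\label{depth}\\
s^2\ge\frac{e\cos^2D}{1+e},\qquad e\ge2\cos D\,(1-\cos d(x,\qb)).\label{uniform}
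\end{gather}
In particular $\qb$ is the only zero of $Y$ in $B$, and any sequence in $B$ along which $s\to0$ converges to $\qb$.
\end{lemma}

\begin{proof}
By (\ref{tangent}) and Lemma \ref{hinge}(a), $d(y,q)^2-r^2\ge2m(r)(\cos r-\ip{\hat v}{\hat w})$. Integration gives (\ref{lower}). Taking $y=\qb$ we get $C+e/2\le(C^2+s^2)^{1/2}$. If $C>0$ this says $s^2\ge Ce+e^2/4$, and if $C\le0$ then $\lambda=1$. This proves (\ref{PL}).

The identity in (\ref{depth}) is the integral of (\ref{hat}), and $\ip{\hat u}{\hat w}\ge\cos D>0$ by Lemma \ref{hinge}(a). By (\ref{tangent}) with $d=\pi/2$ we have $0\le2h(a)\le b$. Hence $X>b-2h(a)C\ge\lambda b$.

Put $C^+=\max(C,0)=1-\lambda\le1$. By (\ref{depth}), $\cos D\le G\le C^+\cos a+s\sin a$, so $\cos^2D\le C^++s^2$. Multiplying by $e$ and using $C^+e\le s^2$ gives the first half of (\ref{uniform}). At the point $\qb$ we have $s=0$, so there $C\ge\cos D$. The second half now follows from (\ref{lower}) with base point $\qb$.
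\end{proof}

\section{Constructing the center of mass in non-negative curvature}

In this section $\delta=0$. Enlarging the metric by a constant factor preserves the bounds $0\le K\le1$, so we may and do assume that $r_1=\pi/2$.

\subsection{A single step}

\begin{lemma}\label{step}
If $X>e$ at $x\in B$, then $x_+=\Psi(x)$ lies in $B$ and $\log_xx_+=Y$. Moreover $b(x_+)\ge X-s^2$ and $F(x_+)\le F-s^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{hinge}(b) and (\ref{upper}), it suffices to show that $|Y-u|<\pi/2$. Otherwise there is a first $\theta\in(0,1]$ with $|\theta Y-u|=\pi/2$. Apply (\ref{upper}) to $\exp_x(\theta'Y)$ and let $\theta'\uparrow\theta$. This gives $e\ge\theta(2-\theta)s^2\ge\theta s^2$. But then
\[
0=\tfrac{\pi^2}4-|\theta Y-u|^2=(1-\theta)b+\theta X-\theta^2s^2\ge\theta(X-e)>0.\qedhere
\]
\end{proof}

A step usually lowers $F$ by more than the guaranteed amount $s^2$. The surplus $\eta$ controls the length of the next step, by an adaptation of the co-coercivity argument of convex analysis.

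\begin{lemma}\label{surplus}
Suppose that $X>e$ at $x_-\in B$. Let $x=\Psi(x_-)$ and $\eta=V(x_-)-F(x)\ge0$, and assume that $b(x)\ge\eta$. Then at $x$ either
\[
{\rm(i)}\ \ X\ge b-\eta,\qquad\mbox{or}\qquad{\rm(ii)}\ \ s^2\le\eta\,\Big(m\big(\sqrt{F(x_-)-F(x)}\big)^2-C\Big).
\]
\end{lemma}

\begin{proof}
Let $s_-=d(x_-,x)$, so that $F(x_-)=F+\eta+s_-^2$. By (\ref{upper}) and Lemma \ref{hinge}(a), both with base point $x_-$,
\begin{equation}\label{sand}
F(y)\le F+\eta+2m(s_-)\,m(d(x_-,y))\,(1-\cos d(x,y))\qquad(y\in B).
\end{equation}
If $\eta=0$ this forces $s=0$, and if $s=0$ then (ii) holds. So assume $\eta,s>0$, and put $\theta=\eta/s^2$. We have $\frac{\pi^2}4-|u+\theta Y|^2=b-\theta(X-b+\eta)$. If this is $\le0$, then (i) holds.

Otherwise $y=\exp_x(-\theta'Y)$ lies in $B$ for $0\le\theta'\le\theta$. Let $v_-=\log_xx_-$. Applying (\ref{upper}) to the point $x_-$ gives $2\ip{v_-}Y\le-\eta$, so
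\[
d(x_-,y)^2\le|v_-+\theta'Y|^2\le s_-^2-\theta'\eta+\theta'^2s^2\le s_-^2 .
\]
With $\tau=\theta's$, inequalities (\ref{lower}) and (\ref{sand}) now give
\[
2s\sin\tau\le\eta+2(m(s_-)^2-C)(1-\cos\tau).
\]
Choose $\tau=2\arctan(\eta/2s)\le\theta s$. The inequality becomes $s^2\le\eta(m(s_-)^2+\eta/4-C)$. Since $m(\sqrt z)^2$ has slope at least $1/3$, this implies (ii).
\end{proof}

\subsection{The invariant}

At $o$ we have $X=\pi^2/4>F\ge e$, so $p_1=\Psi(o)\in B$. Put $Y_0=Y(o)$ and $V_0=V(o)$.

\begin{lemma}\label{first}
At $x=p_1$, with $\eta=V_0-F$, we have
\begin{gather}
b>F+\eta,\qquad F\ge2.36\,e+0.68\,\eta,\label{first1}\\
m(\sqrt e)^2-1\le\tfrac34\big(1-h(\sqrt{F_*})\big).\label{first2}
\end{gather}
\end{lemma}

\begin{proof}
Since $a=|Y_0|$, we have $b>F(o)-a^2=V_0=F+\eta$. By (\ref{upper}) at $\qb$ and Lemma \ref{hinge}(b) at $o$, we have $e\le d(p_1,\qb)^2\le|\log_o\qb-Y_0|^2$. Lemma \ref{hinge}(a) and Jensen's inequality then give
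\[
F_*+2e+\eta=V_0+e\le\int|\log_o\qb-\log_oq|^2\le\tfrac{\pi^2}2\big(1-\chi(F_*)\big)\le\tfrac{\pi^2}4F_* .
\]
Thus $(\frac{\pi^2}4-1)F\ge(\frac{\pi^2}4+1)e+\eta$, which gives (\ref{first1}). As $F<\pi^2/4$, we get $e<1.05$, and (\ref{first2}) follows from Lemma \ref{elem}(b).
\end{proof}

\begin{prop}\label{inv}
For each $n\ge1$, the point $p_n=\Psi^n(o)$ lies in $B$ and satisfies
\begin{equation}\label{invariant}
X>e+\tfrac34e' .
\end{equation}
\end{prop}

The case $n=1$ is the hardest, because the step leading to $p_1$ may be long. It is proved in \S\ref{second}.

\begin{proof}[Proof of the inductive step]
Let $n\ge2$, and assume the assertion for $p_1,\dots,p_{n-1}$. By Lemma \ref{step}, $x=p_n$ lies in $B$. With $x_-=p_{n-1}$ and $\eta$ as in Lemma \ref{surplus}, we have $e'(x_-)=e(x_-)-s(x_-)^2=\eta+e$. Therefore
\[
b\ge X(x_-)-s(x_-)^2>\tfrac74(\eta+e).
\]
If $\lambda=1$, or if alternative (i) of Lemma \ref{surplus} holds, then $X>\frac74e$ and we are done.

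Otherwise $\lambda=1-C<1$ and (ii) holds. Since $F(x_-)-F(x)\le e(p_1)$, inequalities (\ref{first2}) and (\ref{jensen}) turn (ii) into $s^2\le\frac74\lambda\eta$. By (\ref{depth}) and (\ref{PL}),
\[
X>\lambda b\ge s^2+\tfrac74\lambda e\ge e+\tfrac34\lambda e\ge e+\tfrac34e'.\qedhere
\]
\end{proof}

\subsection{The invariant at $p_1$}\label{second}

Here $x=p_1$, and $\perp$ denotes the component orthogonal to $u$. Put
\[
Z=\int\frac w{m(r)},\qquad G_0=\int\ip{\hat u}{\hat w},\qquad E=\int(r-\sin r).
\]
Then $0<G_0\le G$ and $|Y-Z|\le E$. By Lemma \ref{elem}(a) and the Cauchy--Schwarz inequality,
\begin{equation}\label{err}
E\le F/\pi,\qquad E^2\le(1-C)F/6 .
\end{equation}
A sideways component of $Y$ tends to carry the next iterate out of the ball, while by (\ref{depth}) the term $G$ pushes it inward. The next lemma bounds the first effect by the second.

\begin{lemma}\label{side}
If $a>0$ and $G_0<4/9$, then $|Z^\perp|^2\le\frac{16}9G_0$.
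\end{lemma}

\begin{proof}
Assume $Z^\perp\ne0$ and let $\nu=Z^\perp/|Z^\perp|$. Define $\tau\in(0,\pi/3)$ by $\frac89(1-\cos\tau)=G_0$, and define $v\in T_xM$ by
\[
\hat v=(\cos\tau)\,\hat u-(\sin\tau)(0,\nu).
\]
Then $L=|v|$ lies in $[a,\pi/2)$, and $|v-u|<\pi/2$ by (\ref{chord}). So $y=\exp_xv$ lies in $B$. We will estimate $\int\cos d(y,q)$ from below at $o$ and from above at $x$.

Let $\alpha=\arctan a$ and $j=a-\alpha$. Put $u'=ju/a$ and $o'=\exp_xu'$. Thus $o'$ lies on the segment from $o$ to $x$, at distance $\alpha$ from $o$. Since $\ip{\hat v}{\hat u'}=\cos\tau\cos\alpha$,
\[
d(y,o')^2-(L-j)^2\le|v-u'|^2-(L-j)^2=2m(L)m(j)\big(\cos(L-j)-\cos\tau\cos\alpha\big).
\]
Let $k=m(L)m(j)/m(L-j)\ge1$. Using (\ref{tangent}) at $L-j\ge\alpha$, we get
\begin{equation}\label{oprime}
\cos d(y,o')\ge k\cos\tau\cos\alpha-(k-1)\cos(L-j)\ge\big(1-k(1-\cos\tau)\big)\cos\alpha .
\end{equation}
Because $\log m$ is increasing and convex, $k$ increases with $L$ and with $j$. Also $j\le j_0:=\frac\pi2-\arctan\frac\pi2=0.5669\ldots$, and $\cot j_0=\pi/2$. Hence
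\[
\frac2\pi\,k\le\frac\pi2\cdot\frac{j_0}{\pi/2-j_0}=0.8870\ldots<\frac89 .
\]

Now let $z=\log_oy$ and $P=\max(0,|z|^2-2\ip z{Y_0})\le3\pi^2/4$. If $P>0$, then Lemma \ref{hinge}(a) at $o$, the equation $\tan\alpha=a=|Y_0|$, and (\ref{tangent}) give
\[
\frac{\cos d(y,o')}{\cos\alpha}\le\cos|z|+\frac{\ip z{Y_0}}{m_z}\le\chi(P).
\]
So $1-\chi(P)\le k(1-\cos\tau)$ by (\ref{oprime}). This holds trivially if $P=0$. By (\ref{upper}) at $o$, we have $F(y)\le\frac{\pi^2}4+P$. Jensen's inequality and Lemma \ref{elem}(c) yield
\[
\int\cos d(y,q)\ge\chi\big(\tfrac{\pi^2}4+P\big)\ge-\tfrac2\pi(1-\chi(P))\ge-\tfrac89(1-\cos\tau)=-G_0 .
\]
On the other hand, $\int\cos d(y,q)\le\int\ip{\hat v}{\hat w}=G_0\cos\tau-|Z^\perp|\sin\tau$. Therefore
\[
|Z^\perp|^2\le G_0^2\,\frac{1+\cos\tau}{1-\cos\tau}\le\frac{16}9G_0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{inv} for $n=1$]
Suppose that (\ref{invariant}) fails at $p_1$. Then
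\begin{equation}\label{fail}
\lambda b<X\le e+\tfrac34e'\le(1+\tfrac34\lambda)e .
\end{equation}
In particular $e>0$. Hence $a>0$, since $a=0$ would mean $Y_0=0$ and $p_1=o=\qb$.

{\em Step 1: $\lambda<1/2$.} By (\ref{first1}), $b-\eta>2.36\,e$. So (\ref{fail}) excludes both $\lambda=1$ and alternative (i) of Lemma \ref{surplus}, applied with $x_-=o$. Alternative (ii), with $F(o)<\pi^2/4$, gives
\[
(1-\lambda)e\le s^2\le\eta\,(\tfrac{\pi^2}4-1+\lambda)\le\eta\,(\tfrac32+\lambda).
\]
Suppose that $\lambda\ge\frac12$, and put $\omega=\lambda^{-1}-1\le1$. Then $\eta\ge\omega e/4$, and (\ref{first1}) gives $b>(2.36+0.42\,\omega)e\ge(\frac74+\omega)e$. This contradicts (\ref{fail}).

So $\lambda<\frac12$, and hence $\eta\ge e/4$. With $\epsilon=e/F$, (\ref{first1}) and (\ref{fail}) now give
\begin{equation}\label{range}
\epsilon\le0.4,\qquad b\ge(1+\epsilon/4)F,\qquad X\le\tfrac{11}8e\le\min(0.55F,\ b/2).
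\end{equation}

{\em Step 2: a lower bound for $X-s^2$.} Let $\ell=\frac\pi2-a$, so that $b=\ell(\pi-\ell)$. By (\ref{jensen}), $\lambda b<0.55F\le1.65\lambda$. Thus $b<1.65$ and $\ell<0.67$.

Let $N=\ell+\ip uY/a$, which is positive by (\ref{inward}). Then
\[
X=\ell^2+2aN,\qquad X-s^2=N(\pi-N)-|Y^\perp|^2 .
\]
The first identity and (\ref{range}) show that
\begin{equation}\label{range2}
N\le\ell/2,\qquad\ell^2\le\min(0.55F,\ b/2).
\end{equation}
By (\ref{depth}), $N=(h(\ell)-C)\tan\ell+G/\cos\ell$. Since $\ell^2\le F$, we have $1-h(\ell)\le(\ell^2/F)(1-h(\sqrt F))\le\lambda\ell^2/F$. Hence
\[
N\ge\lambda(1-\ell^2/F)\tan\ell+G_0/\cos\ell .
\]
In particular $G_0\le N<4/9$, so Lemma \ref{side} applies. As $\frac{16}{9}\cdot\frac1{3.05}+\frac1{2.4}<1$, it gives
\[
|Y^\perp|^2\le\big(\tfrac43\sqrt{G_0}+E\big)^2\le3.05\,G_0+2.4\,E^2 .
\]
Also $(\pi-\ell/2)/\cos\ell\ge\pi-\ell/2+1.4\,\ell^2>3.05$. Using $\pi-N\ge\pi-\ell/2$, we obtain
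\begin{equation}\label{budget}
X-s^2\ge\lambda(\pi-\ell/2)(1-\ell^2/F)\tan\ell-2.4\,E^2 .
\end{equation}

{\em Step 3: the contradiction.} Since $\lambda\ge F/3\ge e/4$, (\ref{PL}) gives $e'\le e(\lambda-e/4)$. By (\ref{fail}) and the first half of (\ref{err}),
\[
X-s^2\le\tfrac74e'\le\tfrac74\epsilon\lambda F-\tfrac7{16}\epsilon^2F^2\le\tfrac74\epsilon\lambda F-4.2\,\epsilon^2E^2 .
\]
Compare this with (\ref{budget}), use $E^2\le\lambda F/6$, and divide by $\lambda>0$:
\[
(\pi-\ell/2)(1-\ell^2/F)\tan\ell\le(0.4+1.75\,\epsilon-0.7\,\epsilon^2)F .
\]
For $0\le\epsilon\le0.4$ the polynomial is less than both $1$ and $0.9(1+\epsilon/4)$. By (\ref{range}), the right-hand side is therefore at most $W:=\min(F,\,0.9b)$. Consequently
\begin{equation}\label{last}
\frac W{(\pi-\ell/2)\tan\ell}+\frac{\ell^2}W\ge1 .
\end{equation}
By (\ref{range2}), $1.8\,\ell^2\le W\le0.9b$. The left-hand side of (\ref{last}) is convex in $W$, so it suffices to show that it is less than $1$ at these two endpoints.

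At $W=1.8\,\ell^2$ it is at most $1.8\cdot0.67/2.8+1/1.8<0.99$. For $W=0.9b$, put $\sigma=\ell/(\pi-\ell)<1/3$. Then
\[
h(\ell)\le1-\ell^2/3\le1-2\sigma^2\le(1+\sigma/2)(1-\sigma/2-3\sigma^2/2),
\]
so the left-hand side of (\ref{last}) equals
\[
\frac{0.9\,h(\ell)}{1+\sigma/2}+\frac\sigma{0.9}\ \le\ 0.9+\frac23\sigma-\frac43\sigma^2\ \le\ 0.9+\frac1{12}\ <\ 1.\qedhere
\]
\end{proof}

\section{Convergence rates and other initial points}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{inv} to each ball $B_\rho(o)$ with $D<\rho\le r_1$, rescaled to have radius $\pi/2$. This shows that all $p_n$ lie in $\Bb_D(o)$. By Lemma \ref{step}, $e(p_{n+1})\le e(p_n)-s(p_n)^2$.

Now scale so that $\Delta=1$. Since $e(p_n)\le F(o)\le D^2$, (\ref{uniform}) gives the first estimate in (\ref{rates}) and the convergence to $\qb$.

The derivative of $\Psi$ at $\qb$ is $I+\nabla Y$, which is symmetric with eigenvalues in $[0,1-C(\qb)]$. It remains to show that $C(\qb)\ge h(D)$. The quotient
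\[
-\frac{h'(r)}{m'(r)}=\frac{r-\sin r\cos r}{\sin r-r\cos r}
\]
is decreasing, because its numerator and denominator vanish at $0$ and the quotient of their derivatives is $2/m(r)$. Let $\beta$ be its value at $D$. Then $h+\beta m$ is smallest at $D$. At $\qb$, (\ref{depth}) gives $\int m(r)\le C/\cos D$, so
\[
C\Big(1+\frac\beta{\cos D}\Big)\ge\int\big(h(r)+\beta m(r)\big)\ge h(D)\Big(1+\frac\beta{\cos D}\Big).\qedhere
\]
\end{proof}

\begin{remark}
The bound $1-h(D)$ for the derivative of $\Psi$ at $\qb$ is attained on the unit sphere, by equal masses at the ends of a diameter of $\Bb_D(o)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{anystart}(a)]
We may take $r_1=\pi/2$ and $D=3\pi/8$, so that $D^2<1.39$. We first claim that if $a\le D$ and $q\in Q$, then $|w-u|^2\le2.44<\pi^2/4$.

If $r\le1$, then (\ref{inward}) gives $|w-u|^2\le D^2+1$. If $1\le r\le2D$, then Lemma \ref{hinge}(a) and (\ref{hat}) give
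\[
|w-u|^2\le a^2+r^2+2h(a)h(r)-2m(a)m(r)\cos D .
\]
For $a\le\pi/2$, the derivatives of $-h(a)$ and $m(a)$ with respect to $a^2$ lie in $[0,1/2]$ and $[0,1/\pi]$ respectively. So the derivative of the right-hand side with respect to $a^2$ is at least $1-\max(h(r),0)-m(r)/4$. This is positive, because $h+m/4$ is decreasing, $h(1)+m(1)/4<1$, and $m(2D)<4$. We may therefore replace $a$ by $D$. Now $2h(D)>0.975$, and
\[
r\tan\frac r2=\sum_{j\ge1\ \rm odd}\frac{4r^2}{j^2\pi^2-r^2}\ge\frac{4r^2}{\pi^2-r^2}+\Big(\frac12-\frac4{\pi^2}\Big)r^2 .
\]
Hence
\[
|w-u|^2-D^2\le r^2-2h(D)\,r\tan\frac r2\le0.91\,r^2-\frac{3.9\,r^2}{\pi^2-r^2}\le\big(\pi\sqrt{0.91}-\sqrt{3.9}\big)^2<1.05 .
\]
This proves the claim. Integrating it shows that $X>F$ on $\Bb_D(o)$.

Suppose that $X>F$ at $p_n$. By Lemma \ref{step}, $p_{n+1}\in B$ and $b(p_{n+1})>V(p_n)\ge F(p_{n+1})$. If $p_{n+1}\notin\Bb_D(o)$, then $X\ge b$ there by (\ref{inward}). In either case $X>F$ at $p_{n+1}$. So all the iterates lie in $B$, and $\sum s(p_n)^2\le F(p_0)$. Lemma \ref{basic} completes the proof.
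\end{proof}

\section{Failure of tethering}

The curvature $-J_{rr}/J$ of a metric $dr^2+J^2d\theta^2$ involves no $\theta$-derivatives. A small change of curvature can therefore displace the middle of a thin pencil of geodesics by a fixed fraction of its width, however thin the pencil is. We use this to push one iterate across the cut locus of a point of small mass.

\begin{proof}[Proof of Theorem \ref{anystart}(b)]
Let $g_0$ be the metric of curvature $1$ on ${\bf R}P^2$, and let $\Gamma$ be a unit-speed closed geodesic, of length $\pi$. Put $o=\Gamma(0)$, $c=\Gamma(\pi/4)$, $\nu=\Gamma'(\pi/4)$. Fix $p_0\in B_{\pi/4}(o)$ not on $\Gamma$. Take polar coordinates about $p_0$, so that $g_0=dr^2+\sin^2r\,d\theta^2$ and $c=(r_c,0)$, with $r_c<\pi/2$. At $c$, the ray $\theta=0$ is transverse both to $\Gamma$ and to $\partial B_{\pi/4}(o)$. Orient $\theta$ so that $\beta:=\ip{\partial_\theta}\nu>0$ at $c$.

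{\em The metric.} Fix $0<r'<r''<r_c$. Let $U$ be a small closed neighborhood of the segment $[r',r'']\times\{0\}$, disjoint from $\Gamma$ and contained in $\{0<r<r_c\}$. Fix smooth functions as follows:
\begin{itemize}
\item $\varphi(r)$ equals $0$ for $r\le r'$ and $1$ for $r\ge r''$;
\item $\Omega$ is supported in $(-\frac12,\frac12)$, and $\Omega(0)=1$;
\item $\psi\ge0$ is supported in $U$, equals $1$ near the segment, and depends only on $r$ for small $|\theta|$.
\end{itemize}
We will choose small positive numbers $\epsilon,\kappa,\sigma$, in this order. Implied constants do not depend on them. Define a diffeomorphism $\Theta$ of the coordinate domain, and a metric $g_1$, by
\[
\Theta(r,\theta)=\big(r,\ \theta+\epsilon\sigma\varphi(r)\Omega(\theta/\sigma)\big),\qquad
\Theta^*g_1=dr^2+\sin^2r\,\big(1+\epsilon\varphi(r)\Omega'(\theta/\sigma)\big)^2d\theta^2 .
\]
The curvature of $g_1$ is $1+O(\epsilon)$. Moreover $g_1=dr^2+\sin^2r\,(d\theta-\zeta\,dr)^2$, where $\zeta\circ\Theta=\epsilon\sigma\varphi'(r)\Omega(\theta/\sigma)$. Thus $g_1-g_0=O(\epsilon\sigma)$, and $g_1=g_0$ outside the box $[r',r'']\times[-\sigma/2,\sigma/2]$. Extend $g_1$ by $g_0$, and set
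\[
g=(1+\sigma\psi)^2g_1 .
\]
For small $\epsilon$ and $\sigma$ we have $g\ge g_0$, with equality outside $U$. Near the box $g$ is a constant multiple of $g_1$, and elsewhere it is $O(\sigma)$-close to $g_0$ in $C^2$. So its curvature is $1+O(\epsilon+\sigma)$.

Non-contractible loops have $g$-length at least $\pi$, and $\Gamma$ is still a closed geodesic of length $\pi$. Contractible closed geodesics have length at least $2\pi(\max K)^{-1/2}>\pi$, by Klingenberg's theorem for positively curved metrics on $S^2$. The injectivity radius is the smaller of the conjugate radius and half the length of a shortest closed geodesic (for both facts see \cite[Chapter 5]{CE}). So it equals $\pi/2$, and $\rcx=\pi/4$.

For small $|\theta|$, the curves $r\mapsto\Theta(r,\theta)$ are reparametrized $g$-geodesics. Let $A=\int\psi(r,0)\,dr$, and use polar coordinates in $T_{p_0}M$ too. For $(r,\theta)$ in a fixed neighborhood of $(r_c,0)$,
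\begin{equation}\label{exp}
\exp_{p_0}(r+\sigma A,\ \theta)=\big(r,\ \theta+\epsilon\sigma\Omega(\theta/\sigma)\big).
\end{equation}
This map is Lipschitz uniformly in $\sigma$.

{\em The measure.} Let $D=\pi/4-\sigma^2$ and $q_0=\Gamma(-D)$. Near $c$, the distance from $o$ is the same for $g$ as for $g_0$. Let $q_\pm$ be the points near $c$ with $\theta=\pm\sigma$ and $d(o,q_\pm)=D$. Their $r$-coordinates are $r_c\pm k\sigma+O(\sigma^2)$ for a constant $k$. Give mass $\kappa\sigma$ to $q_0$, mass $\sigma^2$ to $p_0$, and half of the rest to each of $q_\pm$. For small $\sigma$, all four points lie in $\Bb_D(o)$.

{\em The first step.} Since $\Omega(\pm1)=0$, (\ref{exp}) shows that the midpoint of the vectors $\log_{p_0}q_\pm$ has polar coordinates $(r_c+\sigma A,0)+O(\sigma^2)$. Applying (\ref{exp}) again, we find
\begin{equation}\label{p1}
p_1=(r_c,\ \epsilon\sigma)+O(\kappa\sigma+\sigma^2).
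\end{equation}
Let $\xi$ be normal coordinates at $c$, and put
\[
R=\{|\xi|\le\sigma,\ \ip\xi\nu\ge\kappa\sigma\}.
\]
We have $\ip{\xi(p_1)}\nu=\beta\epsilon\sigma+O(\kappa\sigma+\sigma^2)$. Hence $p_1\in R$ if $\kappa$, and then $\sigma$, is small enough. On $R$ the distance from $o$ is $\pi/4+\ip\xi\nu+O(\sigma^2)>\pi/4$.

{\em The later steps.} Let $x\in R$. Since $q_0=\Gamma(3\pi/4+\sigma^2)$, there is a geodesic from $x$ to $q_0$ close to $\Gamma([\pi/4,3\pi/4])$, of length $\pi/2-\ip{\xi(x)}\nu+O(\sigma^2)<\pi/2$. It is therefore the unique minimal one, and $\log_xq_0=\frac\pi2\nu+O(\sigma)$. Thus $q_0$ now pulls {\em away} from the ball.

The average of the vectors $\log_xq_\pm$ is $-\xi(x)+O(\sigma^2)$, and $d(x,p_0)=r_c+O(\sigma)<\pi/2$. So $\Psi$ is smooth on $R$, and
\[
\xi(\Psi(x))=\tfrac\pi2\kappa\sigma\nu+O(\sigma^2).
\]
Hence $\Psi(R)\subset R$. On $R$ we have $Y=O(\sigma)$ and, by Hessian comparison, $\nabla Y+I=O(\sigma)$. So the derivative of $\Psi$ is $O(\sigma)$, and $\Psi$ is a contraction of the coordinate-convex set $R$. The iterates therefore converge to a point of $R$.
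\end{proof}

\begin{remark}
Equation (\ref{p1}) also holds, with $\kappa=0$, for equal masses at $q_\pm$ alone, and this configuration lifts to $S^2$. So even on simply connected surfaces, no bound on ${\rm diam}(Q)$ in terms of curvature bounds and injectivity radius ensures tethering. Products with large flat tori give non-negatively curved counterexamples to the conjecture in every dimension greater than two.
\end{remark}

\section{Averaging in the presence of negative curvature}

\begin{proof}[Proof of Theorem \ref{neg}]
Replace $B$ by $B_\rho(o)$, with $\rho>D$ arbitrarily close to $D$, and write $H=H(\rho)$. The function $z\mapsto H(\sqrt z)$ is increasing and concave, as the partial fraction expansion of $\coth$ shows. So $\hess(\frac12F)\le H$ wherever $F\le\rho^2$. Let $x\in B$ satisfy $F(x)<\rho^2$, as $o$ does, and put $x_\theta=\exp_x(\theta Y)$. As long as $\theta\le2/H$ and the geodesic has not left $B$,
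\begin{equation}\label{taylor}
F(x_\theta)\le F-\theta(2-H\theta)s^2,\qquad d(o,x_\theta)^2\le a^2-2\theta\ip uY+H\theta^2s^2 .
\end{equation}
In (a) and (b) it is therefore enough to show that the steps stay in $B$. Then $\sum s(p_n)^2<\infty$, and Lemma \ref{basic} applies.

(a) Scale so that $\rho=\pi/2$. At $o$ we have $b>e$. If $b>e$ at $x$ and $\theta\le1/(2H)$, then (\ref{taylor}), (\ref{depth}) and (\ref{PL}) give
\[
(b-e)(x_\theta)\ge\big(1-\theta(1-\lambda)\big)(b-e)+\theta(1-2H\theta)s^2\ge\tfrac12(b-e)>0 .
\]
Since $e\ge0$ on $B$, the geodesic cannot reach $\partial B$, and the inequality $b>e$ persists.

(b) Scale so that $\rho=1$. Then $|K|\le1$, and we may take $H=\coth1$. Clearly $p_1\in B$. Let $Y_0=Y(o)$ and $V_0=V(o)$. By Rauch's theorem $\exp_o$ is $S$-Lipschitz on the unit ball, with $S=\sinh1$, so $F(p_1)\le S^2V_0$. By Lemma \ref{hinge}(a), $V_0+|\log_o\qb-Y_0|^2\le m(1)^2F_*$. Apply the Hessian bound on the segment from $\qb$ to $p_1$, up to the first point where $F=F(p_1)$. We obtain
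\[
e(p_1)\le H\,d(p_1,\qb)^2\le HS^2\big(m(1)^2F_*-V_0\big)\le H\big(0.951F_*-e(p_1)\big).
\]
Thus $e(p_1)\le0.54F_*$, and so $e\le0.351F$ wherever $F\le F(p_1)$.

Suppose that the geodesic from $x=p_n$, $n\ge1$, first reaches $\partial B$ at time $\theta\le1$. Since $\hess(\frac12d_o^2)\ge h(1)$, we have $a^2-2\ip uY+h(1)F\le1$. The second half of (\ref{taylor}) then gives $h(1)F\le H\theta s^2$. The first half, at time $\theta/H$, gives $e\ge\theta s^2/H$. Hence $0.64F\le H^2e\le0.61F$, which is impossible because $F\ge s^2>0$.

(c) Here $F$ is smooth and uniformly convex on all of $M$, and the first half of (\ref{taylor}) holds without reference to $B$. If $H<2$, it gives $s(p_n)\to0$, so $p_n\to\qb$.

Conversely, let $H(D)>2$, and choose $D'<D$ with $H(D')>2$. In the plane of curvature $\delta$, put equal masses at two points $2D'$ apart. Then $\Psi$ restricts to a real-analytic map of their perpendicular bisector, with derivative $1-H(D')<-1$ at $\qb$. An orbit on the bisector can converge to $\qb$ only by landing on it, and this happens for only countably many initial points. But every $o$ near $\qb$ satisfies $Q\subset\Bb_D(o)$.
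\end{proof}

\section{Appendix}

\begin{lemma}\label{elem}
(a) For $0\le r<\pi$, we have $r-\sin r\le r^2/\pi$ and $(r-\sin r)^2\le\frac16r^2(1-h(r))$.

(b) If $0\le z\le\pi^2/4$, $\ 0\le e\le1.05$ and $z+2e\le\frac{\pi^2}2(1-\chi(z))$, then
\[
m(\sqrt e)^2-1\le\tfrac34(1-h(\sqrt z)).
\]

(c) For $0\le P\le3\pi^2/4$, we have $\chi(\frac{\pi^2}4+P)\ge-\frac2\pi(1-\chi(P))$.
\end{lemma}

\begin{proof}
(a) The first inequality says that $\sin r\ge r(\pi-r)/\pi$. By symmetry we may take $r\le\pi/2$, where it follows from $r^3/6\le r^2/\pi$.

With $S=r^{-1}\sin r\in(0,1]$, the second says that $S-\cos r\ge6S(1-S)^2$. The right-hand side is at most $\min(\frac32(1-S),\frac89)$. So it suffices to show that
\[
f_1=5\sin r-2r\cos r-3r\ge0\ \mbox{ on }[0,\tfrac{2\pi}3],\qquad
f_2=\sin r-r\cos r-\tfrac89r\ge0\ \mbox{ on }[\tfrac{2\pi}3,\pi].
\]
The derivative $f_1'=(1-\cos r)(2r\cot\frac r2-3)$ changes sign once, from positive to negative, and $f_1(0)=0<f_1(2\pi/3)$. The function $f_2$ is concave on its interval and positive at both ends.

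(b) The quotient $(m(\sqrt e)^2-1-e/3)/e^2$ increases with $e$, and is less than $1/12$ at $e=1.05$, where $m(\sqrt e)^2=1.4378\ldots$. From $1-\chi(z)\le\frac z2-\frac{z^2}{24}+\frac{z^3}{720}$ we get $e\le0.734z-0.094z^2$. Hence
\[
m(\sqrt e)^2-1\le\frac e3+\frac{e^2}{12}\le0.245z+0.014z^2\le\frac34\Big(\frac z3+\frac{z^2}{45}\Big)\le\frac34\big(1-h(\sqrt z)\big).
\]

(c) Both sides vanish at $P=0$. Comparing derivatives, it suffices that $m(\sqrt{\pi^2/4+P})\ge m(\pi/2)\,m(\sqrt P)$. This holds because $\log m(\sqrt z)$ is convex in $z$ and vanishes at $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{afsari} B. Afsari, Riemannian $L^p$ center of mass: existence, uniqueness, and convexity, {\em Proc. Amer. Math. Soc.} {\bf 139} (2011), 655--673.

\bibitem{atv} B. Afsari, R. Tron and R. Vidal, On the convergence of gradient descent for finding the Riemannian center of mass, {\em SIAM J. Control Optim.} {\bf 51} (2013), 2230--2260; arXiv:1201.0925.

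\bibitem{bbs} Y. Boukhateb, V.-E. Brunel and A. J. Stromme, Geometry and barycenters in large CAT$(\kappa)$ spaces, arXiv:2610.17909.

\bibitem{CE} J. Cheeger and D. G. Ebin, {\em Comparison Theorems in Riemannian Geometry}, North-Holland, 1975.

\bibitem{groisser} D. Groisser, Newton's method, zeroes of vector fields, and the Riemannian center of mass, {\em Adv. in Appl. Math.} {\bf 33} (2004), 95--135; arXiv:math/0311011.

\bibitem{karcher} H. Karcher, Riemannian center of mass and mollifier smoothing, {\em Comm. Pure Appl. Math.} {\bf 30} (1977), 509--541.

\bibitem{kendall} W. S. Kendall, Probability, convexity, and harmonic maps with small image I: uniqueness and fine existence, {\em Proc. London Math. Soc.} (3) {\bf 61} (1990), 371--406.

\bibitem{le} H. Le, Locating Fr\'echet means with application to shape spaces, {\em Adv. in Appl. Probab.} {\bf 33} (2001), 324--338.

\bibitem{manton} J. H. Manton, A globally convergent numerical algorithm for computing the centre of mass on compact Lie groups, {\em Proc. ICARCV}, 2004.

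\bibitem{mrp} D. Mart\'{\i}nez-Rubio, C. Roux and S. Pokutta, Convergence and trade-offs in Riemannian gradient descent and Riemannian proximal point, arXiv:2403.10429.

\bibitem{schotz} C. Sch\"otz, Weighted power Fr\'echet means in metric spaces with curvature bounded above, arXiv:2610.00501.

\end{thebibliography}

\end{document}
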